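\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[On critical self-similarity for stratified flows]{On critical self-similarity for stratified incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth self-similar blowup profiles with sublinear velocity, in the half-plane and in the plane. We prove that the similarity exponent of a nontrivial profile satisfies $\gamma>2$ for the Boussinesq system and $\gamma>1$ for the incompressible porous media equation. The critical values, toward which the exponents of numerically computed profiles decrease, are therefore not attained. For the inhomogeneous Euler equations without vacuum, we prove that no nontrivial profile exists for any $\gamma>0$. We assume no symmetry, no sign condition, and no nondegeneracy of stagnation points.
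\end{abstract}

\maketitle

\section{Introduction}

A temperature or a density which is carried by a flow keeps its values. A singularity can only bring different values closer together, and the most violent outcome is a jump. In a self-similar singularity, the similarity exponent decides how much of the contrast reaches the singular point. At the critical exponent all of it does. This paper asks whether a smooth self-similar flow can be critical.

We consider a scalar $\theta$ transported by an incompressible velocity,
\begin{equation}
\pa_t\theta+u\cdot\na\theta=0,\qquad \na\cdot u=0,
\label{eq:transport}
\end{equation}
either in $\Rr^2$, or in the half-plane $\Rr^2_+=\{x_2>0\}$ with $u_2=0$ on the wall $\{x_2=0\}$. The system is closed by one of the laws
\begin{align}
\pa_tu+u\cdot\na u+\na p&=\theta e_2, \tag{B}\label{eq:B}\\
u+\na p&=\theta e_2, \tag{IPM}\label{eq:IPM}\\
e^{\theta}(\pa_tu+u\cdot\na u)+\na p&=0. \tag{IE}\label{eq:IE}
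\end{align}
These give the Boussinesq system, the incompressible porous media equation, and the inhomogeneous Euler equations with density $e^\theta$. A self-similar singularity at $x=0$ and $t=1$ has the form
\begin{equation}
u(x,t)=(1-t)^{\gamma-1}U(y),\qquad \theta(x,t)=(1-t)^{b}\,\Theta(y),\qquad y=\frac{x}{(1-t)^\gamma},
\label{eq:ansatz}
\end{equation}
where $\gamma>0$. The exponent $b$ equals $\gamma-2$ for~\eqref{eq:B}, $\gamma-1$ for~\eqref{eq:IPM}, and $0$ for~\eqref{eq:IE}. We call the ansatz \emph{critical} if $b=0$.

The Boussinesq system in the half-plane governs, to leading order, the singularity of the axisymmetric 3D Euler equations which Luo and Hou~\cite{LuoHou14} observed at the wall of a cylinder. Chen and Hou proved blowup in this geometry, first for $C^{1,\alpha}$ velocities~\cite{ChenHou21} and then for smooth data~\cite{ChenHou22,ChenHou25}, with $\gamma\approx 2.92$. For H\"older singularities without a wall, see~\cite{ElgindiPasqualotto23}. More recently, neural networks have been used to compute unstable smooth profiles for~\eqref{eq:B} and~\eqref{eq:IPM} in the half-plane~\cite{WLGB23,WangEtAl25,WLLB25}. Their exponents decrease as the number of unstable modes grows, and the empirical law of~\cite{WangEtAl25} has them converge to the critical values $2$ and $1$. This raises the question of whether the critical value is itself the exponent of a smooth profile.

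Nonexistence theorems for self-similar Euler and Boussinesq profiles go back to~\cite{Chae07,ChaeShvydkoy13,ChaeTsai15}, and rely on decay or integrability. A critical profile $\Theta$ is expected to be homogeneous of degree zero at infinity, so it has neither. Constantin, Ignatova, and Vicol~\cite[Theorem 4.5]{CIV26} showed for axisymmetric 3D Euler profiles that a transported quantity with negative exponent must vanish, because backward trajectories stay in a compact set. Here this excludes $b<0$, and says nothing about $b=0$. The closest earlier result is that of Hou and Yang~\cite{HouYang26}, who excluded smooth axisymmetric Euler profiles centered on the axis at the exponent $1/2$, where the angular momentum is critical. Their theorem concerns flows without a boundary.

We prove that for all three systems, with or without a wall, a smooth profile with sublinear velocity and $b\le0$ is constant; see Theorem~\ref{thm:main}. For~\eqref{eq:B} and~\eqref{eq:IPM} this answers the question above in the negative. For~\eqref{eq:IE}, where every exponent is critical, it rules out smooth self-similar blowup altogether. It follows that an asymptotically self-similar singularity of Luo--Hou type has $\gamma>2$, and that a family of nontrivial profiles cannot approach the critical exponent with all derivatives bounded; see Corollaries~\ref{cor:Euler} and~\ref{cor:compact}.

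At the critical exponent, a nonconstant $\Theta$ forces the self-similar flow to stagnate along a curve, and we show that such a curve cannot end. There are two cases. In the geometry of~\cite{LuoHou14} the scalar varies along the wall, and then the curve lies on the wall. This case is the main novelty of the paper. We find there a complementarity condition of Signorini type, and use it to prove strong unique continuation from the end of the curve; see Proposition~\ref{prop:UCP}. When the curve lies in the interior, we follow the scheme of Hou and Yang~\cite{HouYang26}, and we give full proofs because the equations are different.

\section{On globally self-similar blowup}
\label{sec:SS}

\subsection{The stationary self-similar PDE}
We write $v^\perp=(-v_2,v_1)$ and $\curl v=\pa_1v_2-\pa_2v_1$, and we set
\[
V(y):=\gamma y+U(y),\qquad \Omega:=\curl U=\curl V,\qquad \kappa:=2\gamma .
\]
Inserting~\eqref{eq:ansatz} into the equations and taking the curl of the momentum law gives
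\begin{equation}
\na\cdot V=\kappa,\qquad V\cdot\na\Theta=b\,\Theta,\qquad \Omega+\eps V\cdot\na\Omega=G\cdot\na\Theta ,
\label{eq:profile}
\end{equation}
together with $V_2=0$ on the wall, if there is one. Here
\begin{equation}
\begin{aligned}
&\text{for \eqref{eq:B}:} && b=\gamma-2, && \eps=1, && G=e_1,\\
&\text{for \eqref{eq:IPM}:} && b=\gamma-1, && \eps=0, && G=e_1,\\
&\text{for \eqref{eq:IE}:} && b=0, && \eps=1, && G=\bigl((1-2\gamma)V+V\cdot\na V-\gamma(1-\gamma)y\bigr)^\perp .
\end{aligned}
\label{eq:table}
\end{equation}
In the last line, the vector in parentheses is the self-similar acceleration $(1-\gamma)U+V\cdot\na U$, whose curl is $\Omega+V\cdot\na\Omega$. Throughout the paper, \emph{smooth} means $C^\infty$ up to the boundary.

\begin{theorem}
\label{thm:main}
Let $\gamma>0$, and let $(U,\Theta)$ be a smooth solution of~\eqref{eq:profile}--\eqref{eq:table} in $\Rr^2$ or in $\Rr^2_+$, with
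\begin{equation}
\lim_{|y|\to\infty}|y|^{-1}|U(y)|=0 .
\label{eq:sublinear}
\end{equation}
If $b\le0$, then $U$ and $\Theta$ are constant. Thus a nonconstant profile has $\gamma>2$ for~\eqref{eq:B}, has $\gamma>1$ for~\eqref{eq:IPM}, and does not exist for~\eqref{eq:IE}.
\end{theorem}

\begin{remark}
We comment on the hypotheses.
\begin{itemize}[leftmargin=2em]
\item[(a)] Linear growth cannot be allowed. For any smooth $F$, the pair $U=(-\gamma y_1,\gamma y_2+F(y_1))$, $\Theta=F(y_1)$ is a critical profile for~\eqref{eq:B} and for~\eqref{eq:IPM} in $\Rr^2$.
\item[(b)] Nothing is assumed about $\Theta$ or $\Omega$ at infinity.
\item[(c)] The proof for $b=0$ uses derivatives of all orders. We make no claim about critical profiles of finite regularity, or about discretely self-similar solutions.
\end{itemize}
\end{remark}

\subsection{Backward trajectories}
Let $D$ be the disc $\{|y|<L\}$, or its upper half when there is a wall. We call $D$ \emph{outgoing} if
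\begin{equation}
V(y)\cdot y>0\qquad\text{for all } y\in\overline D \text{ with } |y|=L .
\label{eq:outgoing}
\end{equation}
Let $Y(a,\tau)$ solve $\pa_\tau Y=V(Y)$ with $Y(a,0)=a$. Trajectories cross the circle only outward, and the wall is invariant. Hence $Y(a,\tau)\in\overline D$ for all $a\in\overline D$ and $\tau\le0$. As in~\cite{CIV26}, we use this confinement to integrate transport equations from $\tau=-\infty$.

\begin{lemma}
\label{lem:vacuum}
Let $D$ be outgoing and $b=0$. If $\na\Theta(a)=0$ at some $a\in\overline D$, then $\Omega(a)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:vacuum}]
For $\eps=0$ this is immediate. Let $\eps=1$. Differentiating $\Theta(Y(a,\tau))=\Theta(a)$ in $a$ shows that $\na\Theta$ vanishes along the backward trajectory of $a$. Therefore $\Omega(a)=e^{\tau}\Omega(Y(a,\tau))$, which tends to $0$ as $\tau\to-\infty$.
\end{proof}

Theorem~\ref{thm:main} follows from a local statement, which we prove in Sections~\ref{sec:wall} and~\ref{sec:interior}.

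\begin{theorem}
\label{thm:local}
Let $(V,\Theta)$ be a smooth solution of~\eqref{eq:profile}--\eqref{eq:table} with $b=0$ on the closure of an outgoing disc or half-disc $D$. Then $\Theta$ is constant and $\Omega=0$ in $D$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:sublinear}, $D$ is outgoing for all large $L$. If $b<0$, then $\Theta(a)=e^{-b\tau}\Theta(Y(a,\tau))\to0$ as $\tau\to-\infty$. So $\Theta=0$, and then $\Omega=0$ as in Lemma~\ref{lem:vacuum}. If $b=0$, we apply Theorem~\ref{thm:local}. In both cases $U$ is curl free and divergence free. In the half-plane we extend $U_1$ evenly and $U_2$ oddly across the wall. Then $U$ is harmonic in $\Rr^2$ and sublinear, hence constant.
\end{proof}

\begin{remark}
For~\eqref{eq:IE} one could try the more general density $(1-t)^{b}R(y)$. Then $R(Y(a,\tau))=e^{b\tau}R(a)$. If $R$ is continuous and positive, the left side is bounded above and below for $\tau\le0$, so $b=0$. In the absence of vacuum, the ansatz~\eqref{eq:ansatz} is therefore no restriction.
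\end{remark}

\subsection{Two consequences}
Consider a smooth axisymmetric solution of the 3D Euler equations for $t<1$, in the cylinder $\{r\le1\}$ with impermeable wall, or in $\Rr^3$. Near the circle $(r,z)=(1,0)$, let
\[
x=(z,1-r),\qquad u=(u_z,-u_r),\qquad \theta=\theta_*-(ru_\phi)^2,
\]
where $u_\phi$ is the swirl velocity and $\theta_*$ is a constant.

\begin{corollary}
\label{cor:Euler}
Let $\gamma>0$. Assume that as $t\to1^-$,
\[
(1-t)^{1-\gamma}u\bigl((1-t)^\gamma y,t\bigr)\to U(y),\qquad (1-t)^{2-\gamma}\theta\bigl((1-t)^\gamma y,t\bigr)\to\Theta(y)
\]
in $C^k$ on compact sets, for every $k$. If $U$ is nonconstant and satisfies~\eqref{eq:sublinear}, then $\gamma>2$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:Euler}]
With $\omega=\curl u$, the Euler equations give $\na\cdot u=u_2/r$ and
\[
(\pa_t+u\cdot\na)\theta=0,\qquad (\pa_t+u\cdot\na)\omega=r^{-3}\pa_1\theta-\omega u_2/r .
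\]
Let $\tau=-\log(1-t)$. The rescaled fields satisfy the Boussinesq case of~\eqref{eq:profile}, with $\pa_\tau\Theta$ and $\pa_\tau\Omega$ added to the last two equations, up to errors $O(e^{-\gamma\tau})$ on compact sets. We integrate over $[\tau,\tau+1]$ and let $\tau\to\infty$. The limit solves~\eqref{eq:profile}, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}
\label{cor:compact}
Let $(V_n,\Theta_n)$ be smooth profiles for~\eqref{eq:B} or~\eqref{eq:IPM} on a fixed $\overline D$, whose exponents converge to the critical value. Assume that $V_n\cdot y\ge c_*>0$ for $|y|=L$, and that $\sup_{D}|\na\Theta_n|\ge c_*$. Then for some $k$ the sequence is unbounded in $C^k(\overline D)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
Otherwise a subsequence converges in every $C^k(\overline D)$, and its limit contradicts Theorem~\ref{thm:local}.
\end{proof}

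From now on $b=0$.

\section{On stagnation at the wall}
\label{sec:wall}

On the wall, the transport equation reads $V_1\,\pa_1\Theta=0$. So $\Theta$ can vary only where the wall stagnates. At the end of a stagnant segment both factors vanish to infinite order, and we show that this forces the flow to be linear. We call a function \emph{flat} at a point if it vanishes there to infinite order.

\subsection{Unique continuation from a flat point}

\begin{proposition}
\label{prop:UCP}
Let $(V,\Theta)$ be a smooth solution of~\eqref{eq:profile}--\eqref{eq:table} with $b=0$ near a point $y_*$ of the wall, and let $x=y-y_*$. Assume that the restrictions of $V_1$ and $\pa_1\Theta$ to the wall are flat at $y_*$. Then $\Theta$ is constant and $V=(0,\kappa x_2)$ in a half-disc centered at $y_*$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:UCP}]
We work in the variable $x$, subtract a constant so that $\Theta(0)=0$, and set
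\[
W:=V-(0,\kappa x_2),\qquad F(x_1):=\Theta(x_1,0).
\]
Then $\na\cdot W=0$ and $\curl W=\Omega$. On the wall, $W_2=0$ and $W_1F'=0$. The remaining equations become
\begin{equation}
\kappa x_2\pa_2\Theta=-W\cdot\na\Theta,\qquad \Omega+\eps\kappa x_2\pa_2\Omega=G\cdot\na\Theta-\eps W\cdot\na\Omega .
\label{eq:W}
\end{equation}

\smallskip
\emph{Step 1: $W$ and $\Theta$ are flat at the origin.}
At the origin $V=0$ and $\pa_1V=0$, so $\pa_2V_2=\kappa$. Differentiating $V\cdot\na\Theta=0$ in $x_2$ gives $\pa_2\Theta(0)=0$. Hence $\na\Theta(0)=0$ and $\Omega(0)=0$, and so $W=O(|x|^2)$.

Suppose that $\Theta$ has a nonzero Taylor term, and let $\Pi$ be the homogeneous term of lowest degree. By~\eqref{eq:W} we have $x_2\pa_2\Pi=0$, so $\Pi$ depends only on $x_1$. This contradicts the flatness of $F$, and therefore $\Theta$ is flat. The lowest Taylor term of $\Omega$ would be annihilated by $1+\eps\kappa x_2\pa_2$, which is injective on polynomials. So $\Omega$ is flat. The lowest Taylor term of $W$ would be a curl free and divergence free polynomial field which vanishes on the wall, hence zero. So $W$ is flat.

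\smallskip
\emph{Step 2: the nonlinear terms are of higher order.}
Let $B_r^+$ be the half-disc of small radius $r$, and let $m(r):=\sup_{B_r^+}(|W|+|\Theta|)\le1$. Constants below do not depend on $r$. Interpolating between $C^0$ and $C^{8k}$ on $B_r^+$ (see~\cite{Nirenberg59}) bounds the $C^k$ norms of $W$ and $\Theta$ by $C_kr^{-k}m(r)^{7/8}$. By flatness $r^{-k}m(r)^{1/8}$ is bounded, and therefore
\begin{equation}
\|W\|_{C^k(B_r^+)}+\|\Theta\|_{C^k(B_r^+)}\le C_k\,m(r)^{3/4}\qquad\text{for every } k .
\label{eq:interp}
\end{equation}

Let $G^0$ be the value of $G$ for the linear flow $V=(0,\kappa x_2)$. Its first component is $G^0_1=1$ for~\eqref{eq:B} and~\eqref{eq:IPM}, and $G_1^0=-\gamma(1+\gamma)x_2$ for~\eqref{eq:IE}. We define an integer $j$ and a comparison flow by
\begin{align*}
&j=1,\quad W^0=(0,F), && \text{for \eqref{eq:B} and \eqref{eq:IPM}},\\
&j=2,\quad W^0=\nu\Bigl(\int_0^{x_1}F,\,-x_2F\Bigr),\quad \nu=\frac{\gamma(1+\gamma)}{1+2\gamma}, && \text{for \eqref{eq:IE}}.
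\end{align*}
In each case $\na\cdot W^0=0$. The curl $\Omega^0$ of $W^0$, which is $F'$ or $-\nu x_2F'$, satisfies $\Omega^0+\eps\kappa x_2\pa_2\Omega^0=G_1^0F'$. With $E:=\Omega-\Omega^0$, we claim that
\begin{equation}
\|\Theta-F\|_{C^3(B_r^+)}+\|E\|_{C^2(B_r^+)}\le C\,m(r)^{3/2}.
\label{eq:quadratic}
\end{equation}
Indeed, the first equation in~\eqref{eq:W} gives
\[
\pa_2\Theta(x)=-\frac1\kappa\int_0^1\bigl(\pa_2(W\cdot\na\Theta)\bigr)(x_1,\lambda x_2)\,d\lambda .
\]
Vertical segments down to the wall stay in $B_r^+$, so the bound for $\Theta-F$ follows from~\eqref{eq:interp}. The second equation gives
\[
E+\eps\kappa x_2\pa_2E=G^0\cdot\na(\Theta-F)+(G-G^0)\cdot\na\Theta-\eps W\cdot\na\Omega=:R .
\]
Since $G-G^0$ is a polynomial in $(x,W,\na W)$ which vanishes with $(W,\na W)$, we have $\|R\|_{C^2(B_r^+)}\le Cm(r)^{3/2}$. Finally, $E=R$ if $\eps=0$, and $E(x)=\kappa^{-1}\int_0^1\lambda^{1/\kappa-1}R(x_1,\lambda x_2)\,d\lambda$ if $\eps=1$. This proves~\eqref{eq:quadratic}.

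\smallskip
\emph{Step 3: an almost holomorphic function.}
Let $z=x_1+ix_2$ and $\bar\pa=\frac12(\pa_1+i\pa_2)$. Define
\[
f:=(W-W^0)_1-i(W-W^0)_2,\qquad g:=\pa_1^jf,\qquad N(r):=\sup_{B_r^+}|g| .
\]
Both $f$ and $g$ are flat at the origin, and
\begin{equation}
2\bar\pa f=-iE,\qquad 2\bar\pa g=-i\pa_1^jE .
\label{eq:dbar}
\end{equation}
On the wall, $g=\pa_1W_1+iF'$ if $j=1$, and $g=\pa_1^2W_1-\nu F'$ if $j=2$. On the open subset of the wall where $F'\ne0$, the function $W_1$ vanishes, and so do its tangential derivatives. Consequently
\begin{equation}
g^2\ \text{is real}\quad\text{and}\quad |F'|\le C|g|\qquad\text{on the wall}.
\label{eq:Signorini}
\end{equation}

We now bound $m$ by $N$. By~\eqref{eq:Signorini}, $|F|+|W^0|\le CN(r)$ in $B_r^+$. By~\eqref{eq:dbar} we have $\pa_2f=i\pa_1f-E$, so every derivative of $f$ of order $j$ is bounded by $N(r)+C\|E\|_{C^1(B_r^+)}$. Since $f$ is flat, the same bound holds for $f$, up to a constant. With~\eqref{eq:quadratic} we obtain $m(r)\le CN(r)+Cm(r)^{3/2}$. For small $r$ this yields
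\begin{equation}
m(r)\le CN(r),\qquad\text{and hence}\qquad |\bar\pa g(z)|\le CN(|z|).
\label{eq:closed}
\end{equation}

\smallskip
\emph{Step 4: $g$ vanishes.}
Let $\mathcal G=g^2$ in $B_r^+$, and extend it by $\mathcal G(\bar z)=\overline{\mathcal G(z)}$. By~\eqref{eq:Signorini}, $\mathcal G$ is Lipschitz in the full disc $B_r$. By~\eqref{eq:closed},
\[
|\bar\pa\mathcal G(z)|\le C_0\sup_{|\zeta|\le|z|}|\mathcal G(\zeta)|\qquad\text{for almost every } z\in B_r .
\]
Fix $r$ with $4C_0r\le\frac12$. For each $n\in\mathbb N$, flatness shows that $z^{-n}\mathcal G$ is Lipschitz in $B_r$. Let $A_n$ be the supremum of its modulus. Then $|\bar\pa(z^{-n}\mathcal G)|\le C_0A_n$. So $z^{-n}\mathcal G$ is the sum of a holomorphic function and of a Cauchy transform whose modulus is at most $2rC_0A_n$. The maximum principle for the holomorphic part gives
\[
A_n\le r^{-n}N(r)^2+4rC_0A_n,\qquad\text{and thus}\qquad |\mathcal G(z)|\le2\,(|z|/r)^nN(r)^2 .
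\]
Letting $n\to\infty$ we find $g=0$ in $B_r^+$. By~\eqref{eq:closed}, $m(r)=0$.
\end{proof}

\begin{remark}
For $j=1$, the condition that $g$ be either real or imaginary at each point of the wall is the complementarity condition of the planar Signorini problem~\cite{Lewy68}, and squaring is a familiar device in that setting. The weights $z^{-n}$ go back to Carleman~\cite{Carleman39}. The functions $z^{n+1/2}$ are holomorphic and satisfy the same condition, which is why the argument needs vanishing of infinite order.
\end{remark}

\subsection{The scalar is constant on the wall}

\begin{corollary}
\label{cor:wall}
If $D$ is an outgoing half-disc, then $\Theta$ is constant on the wall of $D$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:wall}]
Let $\mathcal Z\subset[-L,L]$ be the closed set of points at which $V_1(\cdot,0)$ is flat. By~\eqref{eq:outgoing} it does not contain $\pm L$. We claim that it is open. Let $y_*\in\mathcal Z$. If $\pa_1\Theta(\cdot,0)$ is flat at $y_*$, then $V_1(\cdot,0)$ vanishes nearby by Proposition~\ref{prop:UCP}. If not, then $\pa_1\Theta(\cdot,0)\neq0$ in a punctured neighborhood of $y_*$, and the same conclusion follows from $V_1\pa_1\Theta=0$.

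Therefore $\mathcal Z$ is empty. The zeros of $V_1(\cdot,0)$ are then isolated, and so $\pa_1\Theta=0$ on the wall.
\end{proof}

\section{On stagnation in the interior}
\label{sec:interior}

We now complete the proof of Theorem~\ref{thm:local}. The plan is that of Hou and Yang~\cite{HouYang26}: minimize a Lyapunov function over the nonisolated zeros of $V$, and show by analytic continuation that a curve of zeros passes through each minimizer. We will use twice that $V$ cannot be tangent to a simple closed curve, since $\na\cdot V=\kappa>0$. This includes curves on which $V$ vanishes.

\subsection{Level curves and a Lyapunov function}
We call $\lambda\in\Rr$ a \emph{good value} if it is a regular value of $\Theta$ on $\overline D$ and, in the case of a half-disc, differs from the constant of Corollary~\ref{cor:wall}. By Sard's theorem almost every value is good.

\begin{lemma}
\label{lem:arcs}
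Let $\lambda$ be a good value, and let $\Gamma$ be a component of $\{\Theta=\lambda\}\cap\overline D$. Then $\Gamma$ is an arc with both endpoints on the circle $|y|=L$. It contains exactly one zero $p$ of $V$, and all backward trajectories on $\Gamma$ converge to $p$. Near $p$, the zeros of $V$ form a smooth curve transversal to $\Gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:arcs}]
The level set avoids the wall, and $V$ is tangent to it. It is therefore transversal to the circle, by~\eqref{eq:outgoing}, and has no closed component. Near $\Gamma$ we write $V=\alpha\na^\perp\Theta$, and taking the divergence gives $\na^\perp\Theta\cdot\na\alpha=\kappa$. So $\alpha$ is strictly increasing along $\Gamma$, oriented by $\na^\perp\Theta$. By~\eqref{eq:outgoing} it is negative at the first endpoint and positive at the last. The claims follow, the last one from the implicit function theorem applied to $\alpha$.
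\end{proof}

The next construction is that of~\cite[Lemma 3]{HouYang26}.

\begin{lemma}
\label{lem:Lyapunov}
There exists $H\in C^1(D)$ such that $V\cdot\na H=|V|^2$, and $\na H=0$ wherever $V=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Lyapunov}]
The smooth functions $h_T(a)=\int_{-T}^0e^{\kappa\tau}\Omega(Y(a,\tau))\,d\tau$ converge uniformly to a continuous function $h$ as $T\to\infty$. They satisfy
\[
\curl(V-h_TV^\perp)=\Omega-V\cdot\na h_T-\kappa h_T=e^{-\kappa T}\Omega(Y(\cdot,-T))\to0 .
\]
The continuous field $V-hV^\perp$ is thus curl free in the convex set $D$, and we take $\na H=V-hV^\perp$.
\end{proof}

Assume now, for contradiction, that $\Theta$ is not constant. Fix an arc $\Gamma$ as in Lemma~\ref{lem:arcs}, with its zero $p$. Together with an arc of the circle, $\Gamma$ bounds an open set $\mathcal A\subset D$ whose closure avoids the wall. Backward trajectories do not leave $\overline{\mathcal A}$. Let $\mathcal K$ be the set of nonisolated zeros of $V$ which lie in $\overline{\mathcal A}$. This is a compact subset of $D$, with $\mathcal K\cap\pa\mathcal A=\{p\}$. Let $\mathcal M\subset\mathcal K$ be the set on which $H|_{\mathcal K}$ attains its minimum.

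\begin{proposition}
\label{prop:arc}
Near any $e\in\mathcal M\cap\mathcal A$, the zeros of $V$ form a smooth curve with $e$ in its interior.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The function $H$ is constant along curves of zeros. By Proposition~\ref{prop:arc} and Lemma~\ref{lem:arcs}, $\mathcal M$ is therefore a nonempty compact one-dimensional manifold, whose only possible boundary point is $p$. An interval has two boundary points, so $\mathcal M$ contains a simple closed curve on which $V$ vanishes. This is impossible. Hence $\Theta$ is constant, and $\Omega=0$ by Lemma~\ref{lem:vacuum}.
\end{proof}

It remains to prove Proposition~\ref{prop:arc}. We fix $e\in\mathcal M\cap\mathcal A$.

\subsection{Fibers through the stagnation points}
Since $e$ is a nonisolated zero, $\na V(e)$ has eigenvalues $0$ and $\kappa$. We choose rotated Cartesian coordinates $x$ centered at $e$, with the $x_2$ axis along the eigenvector for $\kappa$. Then $\na V_1(0)=0$ and $\pa_2V_2(0)=\kappa$. In these coordinates $G$ is still a polynomial in $(x,V,\na V)$, and it is constant if $\eps=0$.

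Near the origin, $\{V_2=0\}$ is a smooth graph $q(s)=(s,\beta(s))$. Let $c(s):=V_1(q(s))$. The field $V-(c(s),0)$ vanishes at $q(s)$, and its strong unstable curve through this point is a graph
\[
X(\sigma,s)=\bigl(\varphi(\sigma,s),\,\beta(s)+\sigma\bigr),\qquad \varphi(0,s)=s,\qquad \pa_\sigma\varphi(0,0)=0,
\]
with $\varphi$ smooth in both variables.\footnote{This is the strong unstable manifold theorem with parameters. One applies the implicit function theorem to backward trajectories $q(s)+\eta(\tau)$ of this field, with $\sup_{\tau\le0}e^{-\kappa\tau/2}|\eta(\tau)|<\infty$ and $\eta_2(0)=\sigma$.} The map $X$ is a local diffeomorphism, and we use $(\sigma,s)$ as coordinates in a small box contained in $\mathcal A$. We call the curves $\{s=\mathrm{const}\}$ \emph{fibers}. In this section $W:=V\circ X$, and $J:=\pa_s\varphi-\beta'\pa_\sigma\varphi$. Since $V-(c(s),0)$ is tangent to the fiber,
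\begin{equation}
W_1-c(s)=W_2\,\pa_\sigma\varphi,\qquad W_2=\sigma B,
\label{eq:fiber}
\end{equation}
where $B$ is smooth. We take the box so small that $B\ge\kappa/2$ and $J\ge1/2$. From $V=W_2\,\pa_\sigma X+(c(s),0)$ we obtain
\begin{equation}
V\cdot\na s=c(s)\,\pa_1s,\qquad V\cdot\na\sigma=\sigma B+c(s)\,\pa_1\sigma .
\label{eq:flow}
\end{equation}
The zeros of $V$ in the box are the points $q(s)$ with $c(s)=0$. The corresponding fibers are invariant, and their backward trajectories converge to $q(s)$, so $\Theta$ is constant on each of them. Let $S$ be the closed set of nonisolated zeros of $c$. It contains $0$. We call its complementary intervals \emph{gaps}.

\begin{lemma}
\label{lem:F}
In a smaller box, $\Theta=F(s)$ for a smooth function $F$, and $\na\Theta$ and $\Omega$ vanish whenever $s$ lies in a gap. Moreover, throughout this box,
\begin{equation}
\Omega+\eps\sigma B\,\pa_\sigma\Omega=F'(s)\,G\cdot\na s .
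\label{eq:Omega:fiber}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
Fix a small $\sigma_0>0$. As $c(0)=0$, by~\eqref{eq:flow} we may choose $s_0>0$ such that $\sigma V\cdot\na\sigma>0$ for $|\sigma|=\sigma_0$ and $|s|\le s_0$. Backward trajectories can then leave the box $\{|\sigma|\le\sigma_0,\ |s|\le s_0\}$ only through $|s|=s_0$.

Let $x$ be a point close to $e$ at which $\Theta$ takes a good value different from $\Theta(e)$. We claim that $s(x)\in S$. By Lemma~\ref{lem:arcs}, the backward trajectory of $x$ converges to a point $p_x\in\mathcal K$. Assume that $s(x)>0$, the other side being symmetric.

Suppose first that $c(s_1)=0$ for some $s_1\in(0,s_0]$. The part $0\le s\le s_1$ of the box is backward invariant, and we may assume that it contains $x$. So $p_x=q(s')$ with $s'\in S$. Near $p_x$, the regular level curve of $\Theta$ coincides with the fiber $s=s'$. The backward trajectory of $x$ therefore meets this invariant fiber, and $s(x)=s'$.

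Suppose next that $c$ has no zero in $(0,s_0]$. Since $p_x\neq e$, the backward trajectory of $x$ leaves the box, and so it crosses the part $s_0/2\le s\le s_0$. There $|V|$ is bounded below. Hence
\[
H(x)-H(e)\ge H(x)-H(p_x)=\int_{-\infty}^0|V(Y(x,\tau))|^2\,d\tau\ge\delta,
\]
with $\delta>0$ independent of $x$. The first inequality holds because $e\in\mathcal M$. This is impossible for $x$ close to $e$, and the claim is proven.

On the strip over a gap, in a smaller box, $\Theta$ thus omits almost every value, and so it is constant. There $\Omega=0$ by Lemma~\ref{lem:vacuum}. On the fibers over $S$ we already know that $\Theta$ is constant. Hence $\Theta=F(s)$, with $F=\Theta\circ q$. For $s\in S$, equation~\eqref{eq:Omega:fiber} follows from~\eqref{eq:profile} and~\eqref{eq:flow}. For $s$ in a gap, both of its sides vanish.
\end{proof}

\subsection{The fibers are analytic}
The function $F$ is merely smooth, but it is not affected by derivatives along the fibers. We estimate such derivatives on nested boxes, in the manner of~\cite{MorreyNirenberg57}.

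\begin{lemma}
\label{lem:analytic}
For all small $s$, the function $\sigma\mapsto\varphi(\sigma,s)$ is real-analytic near $0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
Let $Q_r=\{|\sigma|<r,\ |s|<r\}$, and fix $r_0\le1$ such that Lemma~\ref{lem:F} holds on $\overline{Q_{r_0}}$.

\smallskip
\emph{Step 1: a polynomial system.}
We collect the unknowns in two vectors,
\[
P:=(\pa_\sigma W,\pa_sW),\qquad Z:=\bigl(\sigma,\beta,\beta',c',F',\varphi,\pa_\sigma\varphi,\pa_s\varphi,W,B,B^{-1},J^{-1},\Omega\bigr),
\]
where $\Omega$ is omitted from $Z$ if $\eps=0$. The chain rule reads
\[
\pa_1=J^{-1}(\pa_s-\beta'\pa_\sigma),\qquad \pa_2=J^{-1}(\pa_s\varphi\,\pa_\sigma-\pa_\sigma\varphi\,\pa_s).
\]
So $\na s$ is a polynomial in $Z$, and $G$ is a polynomial in $(Z,P)$. Differentiating~\eqref{eq:fiber}, and using~\eqref{eq:Omega:fiber} when $\eps=1$, we find
\begin{align*}
\sigma\pa_\sigma(\pa_\sigma\varphi)&=B^{-1}(\pa_\sigma W_1-\pa_\sigma\varphi\,\pa_\sigma W_2), &
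\sigma\pa_\sigma B&=\pa_\sigma W_2-B,\\
\sigma\pa_\sigma(\pa_s\varphi)&=B^{-1}(\pa_sW_1-c'-\pa_\sigma\varphi\,\pa_sW_2), &
\sigma\pa_\sigma\Omega&=B^{-1}(F'\,G\cdot\na s-\Omega).
\end{align*}
The corresponding equations for the other entries of $Z$ are either trivial or follow from these. Together with $\na\cdot V=\kappa$ and $\curl V=\Omega$, we obtain
\begin{equation}
\sigma\pa_\sigma Z=\mathsf R(Z,P),\qquad \mathsf A(Z)P=\mathsf b(Z),
\label{eq:system}
\end{equation}
where $\mathsf R$, $\mathsf A$, $\mathsf b$ are polynomials. For $\eps=0$ we have used that $\Omega=F'G\cdot\na s$ with $G$ constant. The operator $w\mapsto\mathsf A(Z)(\pa_\sigma w,\pa_sw)$ is the divergence and curl in the variable $x$.

\smallskip
\emph{Step 2: norms.}
Let $\|\cdot\|_r$ be the norm of the Banach algebra $C^{1/2}(Q_r)$, and define
\[
[f]_n:=\frac1{n!}\sup_{r_0/2\le r<r_0}(r_0-r)^n\|\pa_\sigma^nf\|_r .
\]
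These numbers are finite for smooth $f$, and $[fg]_n\le\sum_{k=0}^n[f]_k[g]_{n-k}$. Let $z_n$ and $p_n$ be the sums of $[\,\cdot\,]_n$ over the entries of $Z$ and of $P$, and let
\[
m_n:=z_n+p_n,\qquad \mu(\xi):=\sum_{n\ge1}m_n\xi^n,
\]
the latter being a formal series. Let $d\ge2$ bound the degrees of all polynomials in~\eqref{eq:system}. Let $N_n$ be the coefficient of $\xi^n$ in $\mu^2+\dots+\mu^d$. It involves only $m_1,\dots,m_{n-1}$. Constants below may depend on $m_0$, but not on $n\ge1$.

The first equation in~\eqref{eq:system} shows that $\mathsf R$ vanishes at $\sigma=0$. Hence
\[
\pa_\sigma^nZ(\sigma,s)=\int_0^1\lambda^{n-1}(\pa_\sigma^n\mathsf R)(\lambda\sigma,s)\,d\lambda ,
\]
and the Leibniz rule gives
\begin{equation}
z_n\le\frac Cn\,(m_n+N_n).
\label{eq:zn}
\end{equation}

For the second equation we use the interior Schauder estimate
\begin{equation}
\|(\pa_\sigma w,\pa_sw)\|_r\le C\,\|\mathsf A(Z)(\pa_\sigma w,\pa_sw)\|_{r'}+\frac{C}{r'-r}\,\|w\|_{r'},\qquad \frac{r_0}2\le r<r'<r_0 .
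\label{eq:Schauder}
\end{equation}
To see it, let $\mathsf f$ denote the divergence and curl of $w$ on a disc of radius $\rho$ in the variable $x$. On the concentric disc of radius $\rho/2$,
\[
\rho^{-1/2}\|\na w\|_{L^\infty}+|\na w|_{1/2}\le C|\mathsf f|_{1/2}+C\rho^{-1}|w|_{1/2},
\]
where $|\cdot|_{1/2}$ is the H\"older seminorm. Only seminorms appear on the right, because we may subtract a constant from $w$, and because the mean of $\mathsf f$ is controlled by the oscillation of $w$. Taking $\rho$ comparable to $r'-r$ gives~\eqref{eq:Schauder}.

We apply~\eqref{eq:Schauder} to $w=\pa_\sigma^nW$, with $r'=r+(r_0-r)/(n+1)$, so that $(r_0-r)^n\le3(r_0-r')^n$. By~\eqref{eq:system},
\[
\mathsf A(Z)\pa_\sigma^nP=\pa_\sigma^n\mathsf b(Z)-\sum_{k=1}^n\binom nk\pa_\sigma^k\mathsf A(Z)\,\pa_\sigma^{n-k}P .
\]
On the right side, no entry of $P$ carries all $n$ derivatives. Moreover, $w$ is a component of $\pa_\sigma^{n-1}P$. Multiplying by $(r_0-r)^n/n!$ and taking the supremum over $r$, we obtain
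\begin{equation}
p_n\le C\,(z_n+N_n+p_{n-1}).
\label{eq:pn}
\end{equation}

\smallskip
\emph{Step 3: a majorant.}
By~\eqref{eq:zn} and~\eqref{eq:pn}, $m_n\le Cn^{-1}m_n+C(m_{n-1}+N_n)$. So there are $n_0\ge2$ and $C_1$ such that $m_n\le C_1(m_{n-1}+N_n)$ for $n\ge n_0$. By the analytic implicit function theorem, the equation
\[
\bar\mu=\sum_{1\le n<n_0}m_n\xi^n+C_1\bigl(\xi\bar\mu+\bar\mu^2+\dots+\bar\mu^d\bigr)
\]
has an analytic solution near $\xi=0$, with $\bar\mu(0)=0$. By induction, its Taylor coefficients dominate the numbers $m_n$. Hence $m_n\le C^n$, and $|\pa_\sigma^n\varphi|\le C^nn!$ on $Q_{r_0/2}$ for all $n\ge1$.
\end{proof}

\subsection{There are no gaps}

\begin{proof}[Proof of Proposition~\ref{prop:arc}]
We must show that $S$ contains a neighborhood of $0$. If it does not, then there is a gap with an endpoint $s_*\in S$ so small that Lemmas~\ref{lem:F} and~\ref{lem:analytic} apply near $e_*:=q(s_*)$.

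In the strip over this gap, $V$ is curl free and has divergence $\kappa$. So near $e_*$, on that side of the fiber $s=s_*$, we have $V=\frac\kappa2x+\na^\perp\psi$ with $\psi$ harmonic and smooth up to the fiber. The fiber is an analytic arc, and $V$ is tangent to it. The boundary values of $\psi$ are therefore analytic. By Schwarz reflection, $\psi$ extends harmonically across the fiber. Thus $V$ agrees on the strip with a field $\widetilde V$ which is real-analytic in a full neighborhood of $e_*$.

The fields $V$ and $\widetilde V$ have the same Taylor series at $e_*$, and $\pa_2V_2(e_*)=B(0,s_*)>0$. Hence $\{\widetilde V_2=0\}$ is an analytic graph $\widetilde q(s)=(s,\widetilde\beta(s))$, and the analytic function $\widetilde V_1(\widetilde q(s))$ has the same Taylor series at $s_*$ as $c$. But $s_*$ is a nonisolated zero of $c$, so this series is zero. We conclude that $\widetilde V$ vanishes on the curve $\widetilde q$.

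This curve is tangent to $q$ at $e_*$, and so it is transversal to the fiber. One half of it lies in the strip, where $\widetilde V=V$. The strip therefore contains nonisolated zeros of $V$, which contradicts the definition of a gap.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Carleman39}
T.~Carleman.
\newblock Sur un probl\`eme d'unicit\'e pour les syst\`emes d'\'equations aux d\'eriv\'ees partielles \`a deux variables ind\'ependantes.
\newblock \textit{Ark. Mat. Astr. Fys.}~\textbf{26B} (17):1--9, 1939.

\bibitem{Chae07}
D.~Chae.
\newblock Nonexistence of self-similar singularities for the 3D incompressible Euler equations.
\newblock \textit{Comm. Math. Phys.}~\textbf{273} (1):203--215, 2007.

\bibitem{ChaeShvydkoy13}
D.~Chae, R.~Shvydkoy.
\newblock On formation of a locally self-similar collapse in the incompressible Euler equations.
\newblock \textit{Arch. Ration. Mech. Anal.}~\textbf{209}:999--1017, 2013.

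\bibitem{ChaeTsai15}
D.~Chae, T.-P.~Tsai.
\newblock Remark on Luo--Hou's ansatz for a self-similar solution to the 3D Euler equations.
\newblock \textit{J. Nonlinear Sci.}~\textbf{25}:193--202, 2015.

\bibitem{ChenHou21}
J.~Chen, T.Y.~Hou.
\newblock Finite time blowup of 2D Boussinesq and 3D Euler equations with $C^{1,\alpha}$ velocity and boundary.
\newblock \textit{Comm. Math. Phys.}~\textbf{383} (3):1559--1667, 2021.

\bibitem{ChenHou22}
J.~Chen, T.Y.~Hou.
\newblock Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I: Analysis.
\newblock \textit{arXiv preprint} arXiv:2210.07191, 2022.

\bibitem{ChenHou25}
J.~Chen, T.Y.~Hou.
\newblock Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data II: Rigorous numerics.
\newblock \textit{Multiscale Model. Simul.}~\textbf{23} (1):25--130, 2025.

\bibitem{CIV26}
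P.~Constantin, M.~Ignatova, V.~Vicol.
\newblock On putative self-similarity for incompressible 3D Euler.
\newblock \textit{arXiv preprint} arXiv:2602.17570, 2026.

\bibitem{ElgindiPasqualotto23}
T.M.~Elgindi, F.~Pasqualotto.
\newblock From instability to singularity formation in incompressible fluids.
\newblock \textit{arXiv preprint} arXiv:2310.19780, 2023.

\bibitem{HouYang26}
T.Y.~Hou, C.~Yang.
\newblock Nonexistence of critical axisymmetric self-similar Euler profiles.
\newblock \textit{arXiv preprint} arXiv:2612.31997, 2026.

\bibitem{Lewy68}
H.~Lewy.
\newblock On a variational problem with inequalities on the boundary.
\newblock \textit{J. Math. Mech.}~\textbf{17}:861--884, 1968.

\bibitem{LuoHou14}
G.~Luo, T.Y.~Hou.
\newblock Potentially singular solutions of the 3D axisymmetric Euler equations.
\newblock \textit{Proc. Natl. Acad. Sci. U.S.A.}~\textbf{111}:12968--12973, 2014.

\bibitem{MorreyNirenberg57}
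C.B.~Morrey, L.~Nirenberg.
\newblock On the analyticity of the solutions of linear elliptic systems of partial differential equations.
\newblock \textit{Comm. Pure Appl. Math.}~\textbf{10}:271--290, 1957.

\bibitem{Nirenberg59}
L.~Nirenberg.
\newblock On elliptic partial differential equations.
\newblock \textit{Ann. Scuola Norm. Sup. Pisa (3)}~\textbf{13}:115--162, 1959.

\bibitem{WLGB23}
Y.~Wang, C.Y.~Lai, J.~G\'omez-Serrano, T.~Buckmaster.
\newblock Asymptotic self-similar blow-up profile for three-dimensional axisymmetric Euler equations using neural networks.
\newblock \textit{Phys. Rev. Lett.}~\textbf{130}, 244002, 2023.

\bibitem{WangEtAl25}
Y.~Wang, et al.
\newblock Discovery of unstable singularities.
\newblock \textit{arXiv preprint} arXiv:2509.14185, 2025.

\bibitem{WLLB25}
Y.~Wang, T.~L\'eger, C.Y.~Lai, T.~Buckmaster.
\newblock Resolving sharp gradients of unstable singularities to machine precision via neural networks.
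\newblock \textit{arXiv preprint} arXiv:2511.22819, 2025.

\end{thebibliography}
\end{document}
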